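\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\mk}{\mathbb{K}}
\newcommand{\mj}{\mathbb{J}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mq}{\mathbb{Q}}
\newcommand{\mf}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tri}{\mathfrak{tri}\,}
\newcommand{\ds}{\mathbin{\dot{+}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}
\title{Magic squares of Lie algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

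\begin{abstract}
Barton and Sudbery accounted for the symmetry of the real magic square by
rewriting it in terms of trialities, and their formula is known to hold
over fields of characteristic other than $2$. We extend it to every
commutative ring. After the sum of the two triality algebras has been
suitably modified, a formula without denominators gives the Lie algebra
of an adjoint semisimple group scheme in every entry except $A_1$. Both
the modification and the exception are needed exactly when $2$ is not
invertible. We also twist the construction, and determine the primes $p$
for which every form of $F_4$, $E_6$, $E_7$ or $E_8$ over a field is
obtained after an extension of degree prime to $p$.
\end{abstract}

\maketitle

\section{Introduction}

Root systems provide the split exceptional Lie algebras over any
commutative ring. Composition algebras provide many other forms, among
them the compact ones, but the usual formulae have denominators. They
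therefore say nothing about the integers, or about fields of
characteristic $2$, although composition algebras make perfectly good
sense there. Our aim is to remove the denominators from the magic square.

Tits~\cite{Tits} built a Lie algebra from a composition algebra $\mk_2$
and a cubic Jordan algebra, dividing by $2$ and $3$ on the way. For the
Jordan algebra $H_3(\mk_1)$ of hermitian $3\times3$ matrices over a
second real composition algebra, Barton and
Sudbery~\cite[Theorem~3]{BS1} (see also~\cite{BS2,LM}) put the result in
the symmetric form
\begin{equation}\label{eqn:BS}
 L_3(\mk_1,\mk_2)=(\Tri\mk_1\oplus\Tri\mk_2)\ds 3\,\mk_1\otimes\mk_2,
\end{equation}
where $\Tri\mk$ is the triality algebra of $\mk$. Elduque~\cite{Eld}
carried this formula over to all fields of characteristic other than $2$,
a restriction which remains in the recent treatment of Holland and
Sparling~\cite{HS}. The earlier construction of Allison and
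Faulkner~\cite{AF} produces Lie algebras from $\mk_1\otimes\mk_2$ in any
characteristic, and the brackets used below are theirs up to notation.
What has been missing when $2$ is not invertible, as far as we know, is
the correct replacement for $\Tri\mk_1\oplus\Tri\mk_2$ and the
identification of the resulting algebra. Forms of exceptional Lie
algebras over rings have been built from other data by
Faulkner~\cite{Fau} and, when $6$ is invertible, by Alsaody and
Desmet~\cite{AD}.

We will show that it is enough to let the two triality algebras act on
$3\,\mk_1\otimes\mk_2$ and to adjoin one explicit family of operators.
Over any commutative ring, the analogue of~\eqref{eqn:BS} is then the Lie
algebra of an adjoint semisimple group scheme of the expected type,
unless both composition algebras have rank $1$. Apart from the entry
$D_6$, the new subalgebra is simply $\Tri(\mk_1\otimes\mk_2)$. From this
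we obtain an extension of Tits's construction to all rings, for which the
symmetry theorem continues to hold.

Since the exceptional entries depend only on the tensor product, they can
be twisted, and one may ask whether every form is then reached. Tits's
construction misses some forms of $E_8$ even over fields with no
extensions of odd degree~\cite{PR}. The twisted triality construction
reaches all forms of $F_4$, $E_6$, $E_7$ and $E_8$ over such fields, in
every characteristic, and we settle the corresponding question for every
odd prime as well. For $F_4$ this is a counterpart of Springer's
description of Albert algebras by twisted
compositions~\cite[\S\S36,~38]{KMRT}. The Sylow argument at the prime $2$
is a standard one: Petrov~\cite{Pet} has an odd degree theorem for a
different construction of $E_7$, and the normaliser of $D_4\times D_4$ is
used in~\cite[\S10]{ED} to compute the essential $2$-dimension of $E_8$.

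Section~\ref{sec:notation} fixes notation and recalls the magic square
over $\mq$. The construction and the theorems are stated in
Section~\ref{sec:summary}. Section~\ref{sec:split}, which contains the
main calculation, deals with split algebras over $\mz$. The theorems on
arbitrary rings are deduced in Section~\ref{sec:rings}, and the theorem
on twisted forms in Section~\ref{sec:twisted}.

\section{Notation}\label{sec:notation}

As in~\cite{BS1}, $\ds$ is the direct sum of modules, $\oplus$ is that of
Lie algebras, and $3V=V\ds V\ds V$. The letters $(i,j,k)$ always stand
for a cyclic permutation of $(1,2,3)$. The base $R$ is a non-zero
commutative ring with identity. A statement holds \emph{locally} if it
holds after a faithfully flat, finitely presented extension of $R$, and a
\emph{form} of an object is one locally isomorphic to it. Automorphism
groups are group schemes.

A \emph{composition algebra} of rank $\nu$ is a unital $R$-algebra $\mk$,
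projective of constant rank $\nu$, with a quadratic form $n$ satisfying
$n(1)=1$ and $n(xy)=n(x)n(y)$. Unless $\mk=R$, we require the form
\[
 \ip{x}{y}=n(x+y)-n(x)-n(y)
\]
to identify $\mk$ with its dual. (This form is twice the inner product
of~\cite{BS1}.) Then $\nu=1,2,4$ or $8$, the group $\Aut\mk$ is smooth,
and $\mk$ is a form of the split algebra of rank $\nu$, which is defined
over $\mz$; see~\cite{GPR}. We put
\[
 \bar x=\ip{x}{1}1-x,\qquad x*y=\bar y\,\bar x,\qquad
 S_{x,y}z=\ip{x}{z}y-\ip{y}{z}x.
\]
The identities $(x*z)*x=x*(z*x)=n(x)z$ polarise to
\begin{equation}\label{eqn:polar}
 (x*z)*y+(y*z)*x=x*(z*y)+y*(z*x)=\ip{x}{y}z.
\end{equation}

Let $\mk_1,\mk_2$ have ranks $\nu_1,\nu_2$, and extend $*$ factor by
factor to $A=\mk_1\otimes\mk_2$. The \emph{triality algebra} of $A$ is
\[
 \Tri A=\{T\in3\End A:\ T_k(a*b)=T_ia*b+a*T_jb
 \text{ for all } a,b,(i,j,k)\},
\]
and $\Tri\mk$ is defined in the same way. Write
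$M=3A=M_1\ds M_2\ds M_3$, with $F_i(a)$ the copy of $a$ in $M_i$, and
give $M$ the alternating product
\[
 F_i(a)\circ F_j(b)=F_k(a*b),\qquad F_i(a)\circ F_i(b)=0.
\]
Thus $\Tri A$ consists of the derivations of $M$ which preserve each
$M_i$. Since $M_i=M_j\circ M_k$, such a derivation is determined by its
action on $M_j\ds M_k$. Each $\Tri\mk_r$ maps to $\Tri A$ by acting on
its own factor.

We will use the theorem of Barton and Sudbery over $\mq$, in the form
proved by Elduque~\cite{Eld}. For $R=\mq$, let $\tri\mk$ be the algebra
of trialities with skew-symmetric components. It contains the triple
$t^i_{x,y}$ whose components in the positions $i,j,k$ are
\begin{equation}\label{eqn:t}
 S_{x,y},\qquad z\mapsto\tfrac12\ip{x}{y}z-(y*z)*x,\qquad
 z\mapsto\tfrac12\ip{x}{y}z-x*(z*y).
\end{equation}
Let $\tri\mk_1\oplus\tri\mk_2$ act on $M$, take $\circ$ as the bracket
between different $M_i$, and put
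\begin{equation}\label{eqn:classical}
 [F_i(x_1\otimes x_2),F_i(y_1\otimes y_2)]
 =\ip{x_2}{y_2}\,t^i_{x_1,y_1}+\ip{x_1}{y_1}\,t^i_{x_2,y_2}.
\end{equation}
The theorem states that $(\tri\mk_1\oplus\tri\mk_2)\ds M$ is a semisimple
Lie algebra, whose root system $\Phi$ is given by the magic square:
\begin{center}
\vspace{0.3cm}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\nu_1\backslash\nu_2$ & $1$ & $2$ & $4$ & $8$\\ \hline\hline
$1$ & $A_1$ & $A_2$ & $C_3$ & $F_4$\\ \hline
$2$ & $A_2$ & $A_2\oplus A_2$ & $A_5$ & $E_6$\\ \hline
$4$ & $C_3$ & $A_5$ & $D_6$ & $E_7$\\ \hline
$8$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\ \hline
\end{tabular}
\vspace{0.3cm}
\end{center}

We write $Q$ for the root lattice and $h_\alpha$ for the coroots. A
\emph{Chevalley system} in a split semisimple Lie algebra over $\mq$ is a
family of root vectors such that $[x_\alpha,x_{-\alpha}]=-h_\alpha$ and
some automorphism takes every $x_\alpha$ to $x_{-\alpha}$. If
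$\alpha+\beta$ is a root, it follows that
$[x_\alpha,x_\beta]=\pm(q+1)x_{\alpha+\beta}$, where $q$ is the largest
integer for which $\beta-q\alpha$ is a root~\cite[VIII, \S2.4]{Bou}. The
lattice $\Hom(Q,\mz)\ds\sum\mz x_\alpha$ is then the Lie algebra of the
split adjoint group scheme over $\mz$. Finally, induction on height shows
that a function $f$ from a root system to an abelian group extends to a
homomorphism on the root lattice provided that
\begin{equation}\label{eqn:additive}
 f(-\alpha)=-f(\alpha),\qquad f(\alpha+\beta)=f(\alpha)+f(\beta)
\end{equation}
whenever the arguments are roots.

\section{Magic Squares over a Ring: Summary of Results}
\label{sec:summary}

\subsection{The symmetric construction}
For $a=x_1\otimes x_2$ and $b=y_1\otimes y_2$, define
$T^i_{a,b}=(T_1,T_2,T_3)\in3\End A$ by
\begin{equation}\label{eqn:T}
\begin{aligned}
 T_i&=\ip{x_2}{y_2}\,S_{x_1,y_1}\otimes1+\ip{x_1}{y_1}\,1\otimes S_{x_2,y_2},\\
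 T_jc&=(a*c)*b-(b*c)*a,\\
 T_kc&=b*(c*a)-a*(c*b),
\end{aligned}
\end{equation}
and extend bilinearly to all $a,b\in A$.

\begin{defn}
Let $\Tri(\mk_1,\mk_2)$ be the submodule of $3\End A$ spanned by the
images of $\Tri\mk_1$ and $\Tri\mk_2$ and by all the $T^i_{a,b}$. Put
\[
 L_3(\mk_1,\mk_2)=\Tri(\mk_1,\mk_2)\ds3\,\mk_1\otimes\mk_2.
\]
The bracket is alternating, is the commutator on the first summand, and
satisfies
\begin{gather*}
 [T,F_i(a)]=F_i(T_ia),\qquad [F_i(a),F_j(b)]=F_k(a*b),\\
 [F_i(a),F_i(b)]=T^i_{a,b}.
\end{gather*}
\end{defn}

This definition involves no division and is symmetric in $\mk_1$ and
$\mk_2$.

\begin{theorem}\label{thm:main}
Let $\mk_1,\mk_2$ be composition algebras over any commutative ring, not
both of rank $1$. Then $L=L_3(\mk_1,\mk_2)$ is a Lie algebra, finitely
generated and projective as a module, and its formation commutes with
every change of base ring. The group $\Aut L$ is smooth, its identity
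component is adjoint semisimple of the type shown in the magic square,
and $\ad:L\to\Lie\Aut L$ is an isomorphism.
\end{theorem}

For instance, let $\mathcal O$ be Coxeter's ring of integral octonions, a
composition algebra over $\mz$ with positive definite norm. Then
$L_3(\mathcal O,\mathcal O)$ is an integral form of the compact algebra
$E_8$ with good reduction at every prime. Such forms are known to
exist~\cite{Gross}; equation~\eqref{eqn:T} gives the brackets of one.

The excluded entry $L_3(R,R)$ is $\mathfrak{so}(3)$ if $2$ is invertible.
Otherwise $R$ maps to a field of characteristic $2$. Over that field the
trialities are the scalar triples with sum zero and $L_3$ has dimension
$5$, so the theorem fails. The next result explains why the first summand
is defined as it is.

\begin{theorem}\label{thm:compare}
Suppose that $\nu_1,\nu_2\ge2$.
\begin{enumerate}
\item The map $\Tri\mk_1\oplus\Tri\mk_2\to\Tri(\mk_1,\mk_2)$ has kernel
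locally isomorphic to $\{r\in R:2r=0\}^2$ and cokernel locally isomorphic
to $(R/2R)^2$. It is bijective if and only if $2$ is invertible, and in
that case $L_3(\mk_1,\mk_2)$ is given by~\eqref{eqn:BS}
and~\eqref{eqn:classical}.
\item $\Tri(\mk_1,\mk_2)=\Tri(\mk_1\otimes\mk_2)$ unless
$\nu_1=\nu_2=4$. In that entry the equality fails over every field of
characteristic $2$.
\end{enumerate}
\end{theorem}

\subsection{Tits's construction}
Over a general ring $H_3(\mk)$ is a quadratic Jordan algebra, and its
forms are called \emph{Freudenthal algebras}~\cite{GPR}. Those of rank
$27$ are the Albert algebras.

\begin{theorem}\label{thm:Tits}
To every Freudenthal algebra $\mj$ of rank $3\nu_1+3\ge9$ and composition
algebra $\mk_2$ over a commutative ring one can attach a Lie algebra
$\mathcal T(\mj,\mk_2)$, compatibly with isomorphisms and base change, so
that:
\begin{enumerate}
\item it is the Lie algebra of an adjoint group scheme of type $\Phi$;
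\item it is Tits's algebra when $6$ is invertible;
\item $\mathcal T(H_3(\mk_1),\mk_2)\cong L_3(\mk_1,\mk_2)$.
\end{enumerate}
In particular $\mathcal T(H_3(\mk_1),\mk_2)\cong\mathcal
T(H_3(\mk_2),\mk_1)$ whenever $\nu_1,\nu_2\ge2$.
\end{theorem}

Unlike $L_3$, the algebra $\mathcal T(\mj,\mk_2)$ is obtained by descent
rather than by a closed formula.

\subsection{Twisted trialities}
Now let $\nu_1=8$. The module $M$ is a module over $R^3$, the three
idempotents picking out the three summands.

\begin{defn}
A \emph{twisted triality} is a module $V$ over a cubic \'etale
$R$-algebra $E$, with an $R$-bilinear product $\circ$, such that $(E,V)$
is a form of $(R^3,M)$. We write $\Tri V$ for its algebra of $E$-linear
derivations.
\end{defn}

Define $\delta:M\times M\to\Tri A$ by
$\delta(F_i(a),F_i(b))=T^i_{a,b}$, with $\delta=0$ between different
summands. For $m,m'\in M_i$, equation~\eqref{eqn:T} says that
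$\delta(m,m')$ is the unique triality acting on $M_j\ds M_k$ as
\[
 c\mapsto m\circ(m'\circ c)-m'\circ(m\circ c).
\]
Hence $\delta$ is invariant under all automorphisms of $(R^3,M)$, and it
descends to every twisted triality. We put
\[
 L(V)=\Tri V\ds V,\qquad [T,v]=Tv,\qquad [v,v']=\delta(v,v')+v\circ v'.
\]

\begin{theorem}\label{thm:twisted}
Let $\Phi$ be $F_4$, $E_6$, $E_7$ or $E_8$.
\begin{enumerate}
\item Over any commutative ring, $L(V)$ is the Lie algebra of an adjoint
group scheme of type $\Phi$.
\item Over any field, the Lie algebra of an adjoint group of type $\Phi$
becomes isomorphic to some $L(V)$ after a separable extension of odd
degree, at most $1$, $45$, $315$ or $1575$ respectively.
\item Let $p$ be a prime. Every such Lie algebra becomes isomorphic to
some $L(V)$ after a finite extension of degree prime to $p$, unless
\[
 (\Phi,p)=(E_6,3),\quad(E_8,3)\quad\text{or}\quad(E_8,5).
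\]
In these three cases there are counterexamples in every characteristic.
\end{enumerate}
\end{theorem}

So no extension is needed for $F_4$, while extensions cannot be avoided
for $E_6$ and $E_8$. For $E_7$ the possible degrees have greatest common
divisor $1$; we have not decided whether degree $1$ is always possible.

\section{The Split Magic Square over the Integers}\label{sec:split}

In this section $\mk_1$ and $\mk_2$ are split algebras over $\mz$, with
$\nu_1\ge2$. The split octonions have a basis $f_r^\pm$ ($0\le r\le3$) in
which the non-zero products are
\begin{gather*}
 f_0^\pm f_0^\pm=f_0^\pm,\qquad
 f_0^\pm f_r^\pm=f_r^\pm f_0^\mp=f_r^\pm,\\
 f_r^\pm f_r^\mp=-f_0^\pm,\qquad
 f_r^\pm f_s^\pm=-f_s^\pm f_r^\pm=f_t^\mp,
\end{gather*}
$(r,s,t)$ being a cyclic permutation of $(1,2,3)$. Conjugation exchanges
$f_0^+$ and $f_0^-$ and negates the other basis vectors. The only
non-zero inner products are $\ip{f_r^\pm}{f_r^\mp}=1$ ($0\le r\le3$), and
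$\omega:f_r^\pm\mapsto f_r^\mp$ is an automorphism. The split algebra of
rank $\nu\ge2$ is spanned by the $f_r^\pm$ with $r<\nu/2$.

In Euclidean $4$-space take unit vectors $\xi_1,\xi_2,\xi_3$ with sum
zero, and vectors $\eta_1,\eta_2,\eta_3$ orthogonal to them with
$(\eta_r,\eta_s)=\delta_{rs}-\frac13$. Put
$\zeta_i=\frac13(\xi_j-\xi_k)$. In the $i$th copy of $\mk$ we give
$f_0^\pm$ the \emph{weight} $\pm\xi_i$, and $f_r^\pm$ ($r\ge1$) the weight
$\pm(\eta_r+\zeta_i)$. Let $W_i$ be the set of these $\nu$ weights, and
$e_w$ the basis vector of weight $w$.

\begin{lemma}\label{lem:weights}
Let $\nu\ge2$.
\begin{enumerate}
\item $W_i$ consists of $\nu/2$ orthonormal vectors and their negatives.
\item If $w\in W_i$ and $z\in W_j$, then $(w,z)=\pm\frac12$. With the
minus sign, $w+z\in W_k$ and $e_w*e_z=\pm e_{w+z}$. With the plus sign,
$e_w*e_z=0$.
\item If $w\ne w'$ lie in $W_i$, some $z\in W_j\cup W_k$ has
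$(z,w)=\frac12$ and $(z,w')=-\frac12$. If $\nu=8$ and $w\perp w'$, all
four combinations of signs occur for $z\in W_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $(\xi_i,\zeta_i)=0$ and $|\zeta_i|^2=\frac13$. Part
(2) is read off from the multiplication table, using
$\sum\eta_r=\sum\zeta_i=0$, $\zeta_k-\zeta_j=\xi_i$ and
\[
 (\xi_i,\xi_j)=(\xi_i,\zeta_j)=-(\zeta_i,\xi_j)=-\tfrac12,\qquad
 (\eta_r+\zeta_i,\eta_s+\zeta_j)=\delta_{rs}-\tfrac12.
\]
Part (3) is clear if $w'=-w$, so let $w\perp w'$. If $\nu=8$, then
$\sum_{z\in W_j}(z,w)(z,w')=2(w,w')=0$. The product therefore takes both
signs, and $W_j=-W_j$ gives all four combinations. If $\nu=4$, all four
are given by $z=\pm\xi_j,\pm\xi_k$.
\end{proof}

For $\nu=1$ we put $W_i=\{0\}$ and $e_0=1$. Let $\Lambda_r$ be the lattice
spanned by the weights of $\mk_r$; its rank is $0,2,3,4$ for
$\nu_r=1,2,4,8$. In the orthogonal sum $\Lambda=\Lambda_1\ds\Lambda_2$ put
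\[
 \Psi_i=\{u+v:u\in W_i(\mk_1),\ v\in W_i(\mk_2)\},\qquad
 \Psi=\Psi_1\cup\Psi_2\cup\Psi_3.
\]
The vectors $x_{u+v}=F_i(e_u\otimes e_v)$ form a basis of $M$. All
elements of $\Psi$ have the same length. For $\alpha\in\Psi_i$ and
$\gamma\in\Psi_j\cup\Psi_k$, Lemma~\ref{lem:weights} gives
$(\alpha,\gamma)\in\{0,\pm\frac12|\alpha|^2\}$ and
\begin{equation}\label{eqn:product}
 x_\alpha\circ x_\gamma=
 \begin{cases}\pm x_{\alpha+\gamma}&\text{if }(\alpha,\gamma)<0,\\
 0&\text{otherwise.}\end{cases}
\end{equation}
Let $\Phi_0$ be the set of differences $\lambda=w'-w$ of orthogonal unit
vectors belonging to the same set $W_i(\mk_r)$. From each pair
$\pm\lambda$ choose one member and one such expression for it, and put
\[
 x_\lambda=t^i_{e_{-w},e_{w'}},\qquad x_{-\lambda}=t^i_{e_w,e_{-w'}}.
\]
Let $\g_\mq$ be the rational Lie algebra recalled in
Section~\ref{sec:notation}.

\begin{lemma}\label{lem:Chevalley}
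The algebra $\g_\mq$ is split, its roots are $\Phi=\Phi_0\cup\Psi$, and
the $x_\alpha$ form a Chevalley system. The lattice $Q$ is spanned by
$\Psi$.
\end{lemma}

\begin{proof}
The space $\h=\Hom(\Lambda,\mq)$ acts diagonally by skew-symmetric
trialities, and its dimension is the rank shown in the magic square. It
is therefore a split Cartan subalgebra. Its weights on $M$ are the
elements of $\Psi$. Its non-zero weights on $\tri\mk_r$ are among those
on the three copies of $\mathfrak{so}(\mk_r)$, so they lie in $\Phi_0$,
and the vectors $x_\lambda$ show that all of $\Phi_0$ occurs. Each element
of $\Phi_0$ is a difference of two elements of $\Psi$.

The automorphism induced by $\omega$ on both factors takes every
$x_\alpha$ to $x_{-\alpha}$. The bracket $[x_\alpha,x_{-\alpha}]$ is a
multiple of $h_\alpha$, so it remains to find the multiple. For
$w\ne0$ we have $S_{e_w,e_{-w}}e_w=-e_w$. Hence, for $\alpha\in\Psi$,
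equation~\eqref{eqn:classical} shows that $[x_\alpha,x_{-\alpha}]$
multiplies $x_\alpha$ by $-2$; when $\nu_2=1$ this uses $\ip11=2$. For
$\lambda=w'-w$, the span of $e_w$ and $e_{w'}$ is a two-dimensional
module with $x_\lambda e_w=e_{w'}$ and $x_{-\lambda}e_{w'}=-e_w$. So
$[x_\lambda,x_{-\lambda}]$ multiplies $e_{w'}$ by $-1$, while $h_\lambda$
fixes it. In both cases the multiple is $-1$.
\end{proof}

It follows that
\[
 \g=\g_0\ds M,\qquad\text{where}\quad
 \g_0=\Hom(Q,\mz)\ds\sum_{\lambda\in\Phi_0}\mz x_\lambda,
\]
is the Lie algebra of the split adjoint group scheme $G$ of type $\Phi$
over $\mz$. Let $\ft_r\subset\g_0$ be spanned by $\Hom(\Lambda_r,\mz)$ and
the $x_\lambda$ with $\lambda\in\Phi_0\cap\Lambda_r$. If $\nu_2=1$ then
$\ft_2=0$ and $\g_0=\ft_1$.

\begin{lemma}\label{lem:lattice}
In $\g$ we have $[F_i(a),F_i(b)]=T^i_{a,b}$. If $\nu_2\ge2$, then
$\g_0/(\ft_1\oplus\ft_2)\cong(\mz/2)^2$, and this quotient is generated
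by the $T^i_{a,b}$.
\end{lemma}

\begin{proof}
Compare~\eqref{eqn:T} with~\eqref{eqn:classical}. The $i$th components
agree. Put $s_r=\ip{x_r}{y_r}$ and $X_rz=(y_r*z)*x_r$.
By~\eqref{eqn:polar}, the $j$th component of $T^i_{a,b}$ is
\[
 (s_1-X_1)\otimes(s_2-X_2)-X_1\otimes X_2
 =s_2(\tfrac12s_1-X_1)\otimes1+s_1\,1\otimes(\tfrac12s_2-X_2),
\]
as required. The $k$th component is treated in the same way, with
$X_rz=x_r*(z*y_r)$.

The quotient in question is $\Hom(Q,\mz)/\Hom(\Lambda,\mz)$, which is dual
to $\Lambda/Q$. Modulo $Q$, all elements of $W_i(\mk_1)\cup W_i(\mk_2)$
have the same class $g_i$, and $2g_i=0$, $g_1+g_2=g_3$. So $\Lambda/Q$ is
a quotient of $(\mz/2)^2$. On the other hand, for $\alpha\in\Psi_i$,
equations~\eqref{eqn:t} and~\eqref{eqn:classical} show that
$h_\alpha=-[x_\alpha,x_{-\alpha}]$ takes values in $\mz$ on $W_i(\mk_1)$
and in $\frac12+\mz$ on $W_j(\mk_1)\cup W_k(\mk_1)$. Taking $i=1,2,3$
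gives three distinct non-zero classes.
\end{proof}

The next lemma shows that, outside the entry $D_6$, no new trialities
appear on reduction modulo a prime.

\begin{lemma}\label{lem:tri}
For every ring $R$ the map $\g_0\otimes R\to\Tri(A\otimes R)$ is
injective. It is bijective unless $\nu_1=\nu_2=4$. In particular
$\Tri(\mk_r\otimes R)=\ft_r\otimes R$ if $\nu_r\ge2$.
\end{lemma}

\begin{proof}
The equations defining trialities give a complex
$0\to\g_0\to3\End A\to P$ of finitely generated free abelian groups. A
map between such groups which is injective modulo every prime is split
injective. Applying this to the first map, and then to
$(3\End A)/\g_0\to P$, reduces us to the case where $R=\mf$ is a field.
All the maps respect the grading by $\Lambda$. Injectivity holds because
$\Psi$ spans $Q$ and each $x_\lambda$ takes some basis vector of $M$ to
another, up to sign.

Now exclude $\nu_1=\nu_2=4$, and let $T\ne0$ be a triality of degree
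$\lambda\in\Lambda$. Thus $Tx_\beta$ is a multiple of $x_{\beta+\lambda}$,
and is zero unless $\beta+\lambda$ lies in the same $\Psi_i$ as $\beta$.

\emph{Step 1: if $\lambda\ne0$ then $\lambda\in\Phi_0$.} Choose
$\beta,\beta'\in\Psi_i$ with $Tx_\beta=dx_{\beta'}$, $d\ne0$. Suppose that
$\gamma\in\Psi_j\cup\Psi_k$ satisfies
$(\gamma,\beta')<0\le(\gamma,\beta)$. By~\eqref{eqn:product},
\[
 0=T(x_\gamma\circ x_\beta)=Tx_\gamma\circ x_\beta\pm dx_{\gamma+\beta'}.
\]
So $Tx_\gamma\ne0$, and $\gamma+\lambda$ has the same length as $\gamma$.
That is,
\begin{equation}\label{eqn:length}
 |\lambda|^2=2(\gamma,\beta)-2(\gamma,\beta').
\end{equation}
Such a $\gamma$ exists. Indeed, apply Lemma~\ref{lem:weights}(3) in a
factor where $\beta$ and $\beta'$ differ; in the other factor, if it has
rank at least $2$, take a weight with the same index which has inner
product $-\frac12$ with $\beta'$.

If $\beta$ and $\beta'$ differ in only one factor, this $\gamma$ gives
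$|\lambda|^2=2$. The two weights in that factor are then orthogonal, and
$\lambda\in\Phi_0$. Suppose instead that $\beta=u+v$ and $\beta'=u'+v'$
with $u\ne u'$ and $v\ne v'$. The right-hand side of~\eqref{eqn:length}
is at most $4$, so $u\perp u'$ and $v\perp v'$. Both ranks are therefore
at least $4$, and one of them, say $\nu_1$, is $8$. Choose
$z\in W_j(\mk_2)$ with $(z,v')=-\frac12$. By Lemma~\ref{lem:weights}(3)
there is $y\in W_j(\mk_1)$ with $(y,u')=-\frac12$ and $(y,u)=-(z,v)$. For
$\gamma=y+z$, equation~\eqref{eqn:length} reads $4=2$, a contradiction.

\emph{Step 2: if $\lambda\in\Phi_0$ then $T$ is a multiple of
$x_\lambda$.} Choose $\beta\in\Psi_i$ with
$[x_\lambda,x_\beta]=\pm x_{\beta+\lambda}$, so that
$(\beta,\lambda)=-\frac12|\lambda|^2\ne0$. After subtracting a multiple
of $x_\lambda$ we may assume that $Tx_\beta=0$, and we must show that
$T=0$. We also have $Tx_{-\beta}=0$, because $\lambda-\beta$ is longer
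than $\beta$. Hence $T$ commutes with the two operators
\[
 c\mapsto x_{\mp\beta}\circ(x_{\pm\beta}\circ c)
\]
on $M_j\ds M_k$. By~\eqref{eqn:product} these are diagonal, with non-zero
eigenvalue on $x_\gamma$ exactly when $(\gamma,\pm\beta)<0$. So
$Tx_\gamma\ne0$ would force $(\gamma+\lambda,\beta)=(\gamma,\beta)$, which
is false. Thus $T$ vanishes on $M_j\ds M_k$, and hence on $M$.

\emph{Step 3: if $\lambda=0$ then $T\in\Hom(Q,\mf)$.} Write
$Tx_\alpha=f(\alpha)x_\alpha$ for $\alpha\in\Psi$. Then
$f(\alpha+\gamma)=f(\alpha)+f(\gamma)$ whenever
$x_\alpha\circ x_\gamma\ne0$. In that case
$x_{-\alpha}\circ x_{\alpha+\gamma}\ne0$ as well, so
$f(-\alpha)=-f(\alpha)$. If $\nu_2=1$, Lemma~\ref{lem:weights} shows that
$\Psi$ is itself a root system, and we have
verified~\eqref{eqn:additive} on it.

If $\nu_2\ge2$, then $\Phi$ is simply laced and its structure constants
are $\pm1$. For $\mu\in\Phi_0$, Step~2 allows us to define $f(\mu)$ by
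$[T,x_\mu]=f(\mu)x_\mu$. Computing with operators on $M$ gives
$f(\mu+\alpha)=f(\mu)+f(\alpha)$ whenever $\alpha$ and $\mu+\alpha$ are
roots, and consequently $f(-\mu)=-f(\mu)$. Three roots with sum zero
either include a member of $\Phi_0$ or lie one in each $\Psi_i$. So $f$
satisfies~\eqref{eqn:additive} on $\Phi$, and extends to $Q$.

The last assertion of the lemma is the case in which the other algebra
has rank $1$.
\end{proof}

We also need the automorphisms of $\g$. The derivations and automorphisms
of Chevalley algebras over fields are known (see~\cite{Hog}), but the
cases we need have a short proof.

\begin{lemma}\label{lem:aut}
The natural map $\Aut G\to\Aut\g$ is an isomorphism over $\mz$.
\end{lemma}

\begin{proof}
Let $\mf$ be an algebraically closed field of characteristic $p\ge0$. We
first show that a derivation $D$ of $\g\otimes\mf$ of degree
$\lambda\in Q$ is inner. Here we scale so that short roots have length
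$1$, all roots being short if $\Phi$ is simply laced. The short roots
span $Q$ and form a simply laced system whose components have rank at
least $2$. For each root $\mu$ there is a short root $\sigma\ne-\mu$ with
$(\sigma,\mu)<0$. Then $\sigma+\mu$ is a short root, while $\sigma-\mu$
and $\sigma+2\mu$ are not roots, and
$[x_\mu,x_\sigma]=\pm x_{\mu+\sigma}$.

If $\lambda\notin pQ$, choose $h\in\Hom(Q,\mf)$ with $h(\lambda)=1$. Then
$D=[\ad h,D]=-\ad(Dh)$.

If $\lambda=0$, write $Dx_\alpha=f(\alpha)x_\alpha$. For
$h\in\Hom(Q,\mf)$ the element $Dh$ commutes with every $x_\alpha$, so
$Dh=0$. The function $f$ is additive on the short roots, and it is odd
there because $(\mu+\sigma)-\mu=\sigma$. After subtracting an inner
derivation it vanishes on them. Then
$f(\mu)=f(\mu+\sigma)-f(\sigma)=0$ for the long roots too.

There remains $\lambda=p\mu\ne0$ with $\mu\in Q$. If $D\ne0$, then
$|\lambda|$ is at most twice the greatest root length. For our root
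systems this forces $p=2$ and $\mu\in\Phi$. Since $2\mu$ is not a root,
it suffices to consider $Dx_\beta=dx_\alpha$, where $\alpha=\tau+\mu$ and
$\beta=\tau-\mu$ are roots. If $\tau=0$, apply $D$ to
$[x_{-\mu},x_\sigma]=0$; as $Dx_\sigma=0$, we get $d=0$. If $\tau\ne0$,
then $|\alpha|^2+|\beta|^2=2|\tau|^2+2|\mu|^2\ge4$, so $\alpha,\beta$ are
long and $\tau,\mu$ are orthogonal short roots. In particular $D$ kills
all short root vectors. Applying $D$ to
$[x_\beta,x_{-\tau}]=\pm x_{-\mu}$ now gives $dx_\mu=0$. Thus $D=0$.

The adjoint group $G_\mf$ is a closed subgroup of $\Aut(\g\otimes\mf)$,
and we have shown that they have the same Lie algebra. So the latter
group is smooth with identity component $G_\mf$. Its action on $G_\mf$ by
conjugation is inverse to $\Aut G_\mf\to\Aut(\g\otimes\mf)$. Finally,
$\Aut G$ is smooth over $\mz$, being an extension of a finite constant
group by $G$~\cite[\S7.1]{Con}. A morphism of finitely presented
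$\mz$-schemes with flat source is an isomorphism if it is one on every
fibre~\cite[17.9.5]{EGA}.
\end{proof}

\section{Magic Squares over a Ring: Proofs}\label{sec:rings}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume $\nu_1\ge2$. Suppose first that both algebras
are split. By Lemma~\ref{lem:tri}, $\Tri\mk_r=\ft_r\otimes R$ when
$\nu_r\ge2$. When $\nu_2=1$, the elements of $\Tri\mk_2$ are scalar
triples, which already belong to $\Tri\mk_1$. Lemmas~\ref{lem:lattice}
and~\ref{lem:tri} therefore give $\Tri(\mk_1,\mk_2)=\g_0\otimes R$ and
\[
 L_3(\mk_1,\mk_2)=\g\otimes R,
\]
with the same brackets on both sides.

In general, choose a faithfully flat, finitely presented $R$-algebra $S$
which splits both algebras. Kernels and sums of images commute with flat
base change, so $L\otimes S=\g\otimes S$. Closure under the bracket, the
Jacobi identity and finite projectivity all descend to $L$. For any
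$R$-algebra $R'$, the natural map
$L\otimes R'\to L_3(\mk_1\otimes R',\mk_2\otimes R')$ becomes an
isomorphism over $S\otimes R'$, so it is an isomorphism. By
Lemma~\ref{lem:aut}, $\Aut L$ is a form of $\Aut G$, and the remaining
assertions descend from the split case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We may assume that the algebras are split. Tensoring the exact sequence
\[
 0\to\ft_1\oplus\ft_2\to\g_0\to(\mz/2)^2\to0
\]
with $R$ gives the kernel and cokernel in (1). The brackets were compared
in Lemma~\ref{lem:lattice}. The equality in (2) is Lemma~\ref{lem:tri}.

If $\nu_1=\nu_2=4$ and $R$ is a field, $A$ is the algebra of $4\times4$
matrices with an involution of the first kind, and $a*b=\overline{ab}$.
Whenever $\bar s_i=-s_i$ for $i=1,2,3$, the formula $T_ia=s_ja-as_k$
defines a triality. It vanishes only if $s_1=s_2=s_3$ is a scalar. In
characteristic $2$ the skew elements are the symmetric ones, which form a
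space of dimension $10$~\cite[(2.6)]{KMRT}. Thus $\dim\Tri A\ge29$,
whereas $\g_0$ has rank $18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tits}]
Begin with split algebras over $\mz$, and put $\mj=H_3(\mk_1)$ and
$\Gamma=\Aut\mj$. For $\nu_1=4,8$ the group $\Gamma$ is adjoint
semisimple of type $C_3,F_4$~\cite{GPR}. For $\nu_1=2$, $\mj$ is the
Jordan algebra of all $3\times3$ matrices, whose automorphisms are
locally associative automorphisms or anti-automorphisms~\cite{JR}. So
$\Gamma=\mathrm{PGL}_3\rtimes\Aut\mk_1$ in that case.

The isomorphism of Barton and Sudbery~\cite[\S4]{BS2} identifies $\g_\mq$
with Tits's algebra
\[
 \Der\mj_\mq\ds(\mj'_\mq\otimes\mk'_{2,\mq})\ds\Der\mk_{2,\mq},
\]
where primes denote traceless parts. It is natural in $\mk_1$ and
$\mk_2$. We claim that the action of $\Gamma\times\Aut\mk_2$ on this
algebra extends to an action on $\g$ over $\mz$.

Let $\g_1=L_3(\mk_1,\mz)\subset\g$. Under the above identification
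$\g_1\otimes\mq=\Der\mj_\mq$. A triality acts on the three off-diagonal
entries, and $F_i(x\otimes1)$ acts by commutation with an antihermitian
matrix whose non-zero entries are $\pm x$ and $\mp\bar x$. These maps
preserve $\mj$, so $\g_1\subset\Lie\Gamma$. Both lattices are Lie
algebras of adjoint groups of the same type over $\mz$. They are thus
locally isomorphic, and their Killing forms have the same non-zero
discriminant up to sign. Hence $\g_1=\Lie\Gamma$. By Lemma~\ref{lem:aut},
the identity component of $\Gamma$ maps to the split adjoint group $G_1$
of $\g_1$.

A lattice in a rational representation of $G_1$ is a $G_1$-module over
$\mz$ if it is the sum of its weight spaces and is stable under the
divided powers of the root vectors~\cite[II.1.20]{Jan}. The lattice $\g$
is graded by $\Lambda_1$, the root lattice of $\g_1$. Each root vector of
$\g_1$ either belongs to the Chevalley system of $\g$ or has the form
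\[
 F_i(e_u\otimes1)=F_i(e_u\otimes f_0^+)+F_i(e_u\otimes f_0^-).
\]
The two terms belong to the Chevalley system, and they commute because
$2u$ is not a root. So all the divided powers preserve $\g$, and $G_1$
acts on $\g$. The groups $\Aut\mk_1$ and $\Aut\mk_2$ act on $\g$ by
Theorem~\ref{thm:main}. All these groups are flat over $\mz$, so the
relations between their actions can be checked over $\mq$. This proves
the claim. It also shows that the action of $\Aut\mk_1$ through $\Gamma$
is its natural action on $L_3(\mk_1,\mk_2)$.

For an arbitrary pair over $R$, the isomorphisms from the split pair form
a torsor under $\Gamma\times\Aut\mk_2$. Define $\mathcal T$ by twisting
$\g\otimes R$ by this torsor. Property (1) follows from
Lemma~\ref{lem:aut}. Property (3) follows from the last sentence of the
preceding paragraph. For (2), the isomorphism of~\cite{BS2} is assembled
from $\Der\mj=\g_1$ and the decompositions
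\[
 \mk_2=R\ds\mk_2',\qquad \mj'=R\ds R\ds3\mk_1,\qquad
 \Tri\mk_2=\Der\mk_2\ds\mk_2'\ds\mk_2',
\]
which require division only by $2$ and $3$. It therefore identifies
$\g\otimes\mz[\frac16]$ with the split Tits algebra over
$\mz[\frac16]$, equivariantly, and (2) follows on twisting.
\end{proof}

\section{Twisted Trialities: Proofs}\label{sec:twisted}

Here $\nu_1=8$. By Lemma~\ref{lem:tri}, $L(V)$ is a form of $\g$, so
Theorem~\ref{thm:twisted}(1) follows from Lemma~\ref{lem:aut}.

The lattice $\Lambda_1$ is the weight lattice of $D_4$, and the three
sets $W_i(\mk_1)$ lie in the three non-zero cosets of its root lattice.
Projection to $\Lambda_1$ therefore gives a map $Q\to(\mz/2)^2$. Its
kernel $Q_0$ contains $\Phi_0$, and the three other cosets of $Q_0$
contain $\Psi_1,\Psi_2,\Psi_3$. Below, $G'$ is an adjoint group of type
$\Phi$ over a field $\mf$. The absolute Galois group acts through
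$\Aut\Phi$ on the root lattice of each maximal torus of $G'$ defined over
$\mf$.

\begin{lemma}\label{lem:descent}
If, for some maximal torus of $G'$, the Galois group preserves an
$\Aut\Phi$-conjugate of $Q_0$, then $\Lie G'\cong L(V)$ for a twisted
triality $V$ over $\mf$.
\end{lemma}

\begin{proof}
Over a separable closure $\mf_s$, the isomorphism theorem identifies $G'$
with $G$ so that the torus is the standard one and the given sublattice
is $Q_0$. The resulting semilinear Galois action on $\g\otimes\mf_s$
preserves $\g_0\otimes\mf_s$ and permutes the $M_i\otimes\mf_s$. It is
therefore a descent datum for $(\mf_s^3,M\otimes\mf_s)$, defining a
twisted triality $V$. The Galois action on $\g_0\otimes\mf_s$ is
determined by that on $M\otimes\mf_s$, since $\g_0\otimes\mf_s$ acts
faithfully there. So the fixed algebra is $L(V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twisted}(2)}
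The stabiliser of $Q_0$ in $\Aut\Phi$ permutes the $\Psi_i$, and every
permutation occurs. Indeed, the cyclic shift of the $M_i$ and the map
\[
 F_1(a)+F_2(b)+F_3(c)\mapsto-F_1(\bar a)-F_2(\bar c)-F_3(\bar b)
\]
are automorphisms of $M$ which permute the root spaces. The subgroup
fixing each $\Psi_i$ contains the Weyl group of $\Phi_0$ as a normal
subgroup. It contains a further involution for $E_6$, namely $-1$, and
for $E_8$, namely the interchange of $\mk_1$ and $\mk_2$. The order of
the stabiliser is thus a multiple of the number $s$ below.
\begin{center}
\vspace{0.3cm}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\Phi$ & $\Phi_0$ & $s$ & $|\Aut\Phi|$ & $|\Aut\Phi|/s$\\ \hline\hline
$F_4$ & $D_4$ & $192\cdot6$ & $1152$ & $1$\\ \hline
$E_6$ & $D_4$ & $192\cdot12$ & $103680$ & $45$\\ \hline
$E_7$ & $D_4\oplus3A_1$ & $192\cdot8\cdot6$ & $2903040$ & $315$\\ \hline
$E_8$ & $D_4\oplus D_4$ & $192^2\cdot12$ & $696729600$ & $1575$\\ \hline
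\end{tabular}
\vspace{0.3cm}
\end{center}
The number of conjugates of $Q_0$ divides the last entry, which is odd.
By Grothendieck's theorem $G'$ has a maximal torus over
$\mf$~\cite[Appendix~A]{Con}. The Galois group has an orbit of odd size
on the conjugates of $Q_0$, and Lemma~\ref{lem:descent} applies over the
fixed field of the stabiliser of a point in that orbit.\qed

\subsection{Proof of Theorem~\ref{thm:twisted}(3)}
We use two known facts. First, $\mf$ has an algebraic extension
$\mf^{(p)}$ whose finite subextensions have degree prime to $p$, and
whose own finite extensions have $p$-power
degree~\cite[Proposition~101.16]{EKM}.

Second, each split semisimple group has a \emph{torsion index}. The
greatest common divisor of the degrees of the splitting fields of any
torsor divides this index, with equality for a suitable torsor over an
extension of any given field (Grothendieck;
see~\cite[Theorem~1.1]{Tot1}). For the adjoint groups of types $E_6$,
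$E_7$ and $E_8$ the indices are $2\cdot3^3$, $2^3\cdot3$ and
$2^6\cdot3^2\cdot5$, and for $D_4$ the index is a power of
$2$~\cite{Tot2}.

\emph{The positive cases.} Part (2) covers $p=2$, and covers $F_4$ for
every $p$. Otherwise we may replace $\mf$ by $\mf^{(p)}$, since a twisted
triality and an isomorphism over that field are defined over a finite
subextension. As $p$ is odd, $G'$ is of inner type. If $p$ does not
divide the torsion index, then $G'$ is split and there is nothing to
prove. This leaves $(E_7,3)$.

In that case the Galois group acts on a maximal torus through a
$3$-subgroup of the Weyl group. The Weyl group of $E_6$ has index $56$ in
that of $E_7$, so this subgroup lies in the Weyl group of a subsystem
$E_6$. It fixes the orthogonal fundamental coweight, which is therefore a
cocharacter over $\mf$. The derived group $G_6$ of the centraliser of
this cocharacter has type $E_6$, and the weight $1$ subspace of $\Lie G'$
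is its $27$-dimensional representation.

Since $\mf$ is infinite, there is a rational vector at which the
invariant cubic form does not vanish. Its stabiliser in $G_6$ is
semisimple of type $F_4$, being a form of the automorphism group of the
split Albert algebra~\cite{GPR}. Choose a maximal torus of this $F_4$.
Its centraliser in $G_6$ is a maximal torus of $G_6$, and the roots of
$E_6$ which restrict to long roots of $F_4$ form a Galois-stable
subsystem $D_4$. Adjoining the cocharacter gives a maximal torus of $G'$
whose root system has a Galois-stable subsystem $D_4$.

All subsystems $D_4$ of $E_7$ are conjugate. Moreover $\Phi_0$ consists
of a $D_4$ and the roots orthogonal to it. It spans $Q_0$, because its
span has discriminant $32$ and so has index $4$ in $Q$. Hence
Lemma~\ref{lem:descent} applies.

\emph{The three exceptions.} Let $\Phi$ be $E_6$ or $E_8$, and suppose
that $\Lie G'\cong L(V)$. The automorphism group of the split pair
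$(\mf^3,M\otimes\mf)$ contains the reductive subgroup of $G$ generated by
the maximal torus and the root groups of $\Phi_0$. By
Lemma~\ref{lem:tri} these two groups have the same Lie algebra. It
follows that the identity component $H$ of $\Aut(E,V)$ is a reductive
subgroup of maximal rank in $G'$, with root system $\Phi_0$.

Let $p=3$ or $5$. The algebra $E$ splits over an extension $\mf'$ of
$\mf^{(p)}$, of degree at most $3$ if $p=3$ and of degree $1$ if $p=5$.
Over $\mf'$, the Galois group acts on the characters of a maximal torus
of $H$ through a group of odd order which preserves each $\Psi_i$. It
therefore preserves each factor $D_4$ and its three sets of eight
weights. So each such factor is of inner type, and it is split because
its torsion index is a power of $2$. For $E_6$ the Galois group also
preserves each pair $\pm\xi_i$ in $\Lambda_2$, so it acts trivially on
$\Lambda_2$, and the central torus of $H$ is split. Thus $H$, and with it
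$G'$, splits over $\mf'$.

Consequently the greatest common divisor of the degrees of the splitting
fields of $G'$ is divisible neither by $9$ nor by $5$. The $p$-part of
this divisor is unchanged by finite extensions of degree prime to $p$.
The torsors which attain the torsion index therefore give the required
counterexamples for $(E_6,3)$, $(E_8,3)$ and $(E_8,5)$.\qed

\end{document}
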